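\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Subject}[1]{\paragraph*{#1.}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Nsim}{N_{\mathrm{sim}}}
\newcommand{\Mh}{\widehat{M}}
\newcommand{\Ph}{\widehat{P}}
\newcommand{\Mup}{M^{\uparrow}_{\eta,Z}}
\newcommand{\Mdown}{M^{\downarrow}_{\eta,Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LimInf}{\mathsf{LimInf}}
\newcommand{\LimSup}{\mathsf{LimSup}}
\newcommand{\LimInfAvg}{\mathsf{LimInfAvg}}
\newcommand{\LimSupAvg}{\mathsf{LimSupAvg}}
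\newcommand{\PSpace}{\textsc{PSpace}}

\title{Horizons and PAC Learnability of\\ Reinforcement-Learning Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An objective in reinforcement learning assigns a value to every infinite trace.
It is PAC learnable if, in every finite Markov decision process, a near-optimal policy can be found from a number of samples that does not depend on the unknown transition probabilities.
Yang, Littman, and Carbin asked which objectives are PAC learnable, and proved that continuity is a sufficient condition.
We give a necessary and sufficient one.

First, we prove that a bounded measurable objective is PAC learnable iff its optimal value is continuous in the transition probabilities, iff it has a finite \emph{horizon}.
The horizon is the time after which it makes little difference whether the agent may dictate the rest of the trace or must act at random.
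The same equivalences characterize learnability from polynomially many samples.
A robust variant of the horizon determines the sample complexity, up to logarithms and a factor polynomial in the size of the process and the inverse accuracy.

Second, we apply the characterization.
On almost every trace of every finite Markov chain, a learnable objective must be upper semicontinuous, yet it may be discontinuous.
For B\"uchi automata and nondeterministic limit-average automata, the learnable objectives are those determined by a prefix of bounded length, and deciding learnability is \PSpace-complete.
\end{abstract}

\tableofcontents

\section{Introduction}

\Subject{Learning discounted rewards}
In reinforcement learning, an agent interacts with a finite Markov decision process (MDP) whose transition probabilities it does not know, and then proposes a policy.
The agent is \emph{probably approximately correct} (PAC) if the policy is $\eps$-optimal with probability at least $1-\delta$, and the length of the interaction depends only on $\eps$, $\delta$, and the size of the MDP.
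For discounted rewards, such agents have been known for a long time~\cite{Fie94,KS02}.
They exist because discounting imposes a horizon: after a number of steps that is known in advance, nothing can change the total reward by much.
A transition that is too rare to be observed is then also too rare to matter.

\Subject{Learning general objectives}
Many tasks are specified by other means, such as temporal formulas, automata, or long-run averages.
In general, the steps of the MDP are labeled by letters, and an \emph{objective} is a bounded measurable function of the infinite word of labels, called the trace.
Yang, Littman, and Carbin~\cite{YLC23} raised the question of when such an objective is PAC learnable.
They proved that continuous objectives are learnable, and also that continuity is not necessary.
To our knowledge, an exact answer has been available only for linear temporal logic (LTL), where the learnable formulas are those whose truth is determined by a prefix of bounded length~\cite{YLC22}.

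We show that learnability always comes from a horizon, provided that the horizon is defined suitably.
Let an agent who knows the MDP control it for $T$ steps, and compare two ways of continuing.
In the first, the MDP is switched off and the agent writes the rest of the trace as it pleases.
In the second, the MDP keeps running and all further actions are drawn uniformly at random.
The first arrangement is worth at least the optimal value of the MDP, and the second at most that value.
We say that an objective has a \emph{finite horizon} if, for all $n$ and $\eps$, some $T$ brings the two within $\eps$ of each other in all MDPs of size at most~$n$.
This condition mentions neither samples nor learners, and it holds exactly for the learnable objectives.

\Subject{Examples}
Take two letters, $a$ and $b$.
The objective ``eventually $b$'' has no finite horizon: in an MDP that emits only $a$, the first arrangement is worth $1$ and the second $0$.
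The objective ``never $b$'' has none either: if the MDP emits $b$ with a tiny probability at each step, the first arrangement is worth almost $1$ and the second $0$.

Now suppose that the payoff starts at $1$ and is halved for each $m \geq 2$ such that the word $ab\,a^2b\cdots a^mb$ occurs at position $m^3$.
After every prefix, the whole payoff can still be lost, so the objective is far from continuous.
However, an MDP under random play is very unlikely to produce one of these words once $m$ is well above its size.
This objective has a finite horizon, which grows with the size of the MDP, and it can be learned from polynomially many samples.

\Subject{Contributions and overview}
First, we treat arbitrary objectives (Sections~\ref{sec:prelim}--\ref{sec:main}).
Our main result, Theorem~\ref{thm:main}, states that four conditions are equivalent: learnability from interaction with resets, learnability from a simulator, continuity of the optimal value in the transition probabilities, and finiteness of the horizon.
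Their polynomial versions are equivalent as well.

For necessity, we realize the two arrangements above as two MDPs that differ only in transitions of probability about $1/T$.
For sufficiency, the difficulty is that the payoff may depend on the entire infinite trace, whose distribution cannot be estimated in total variation.
We therefore use the horizon twice: once for the MDP, and once for the larger Markov chains that replay a history of length $T$ and then continue at random.
We then show that a robust variant of the horizon bounds the sample complexity almost linearly from above and from below (Theorem~\ref{thm:samples}).
For objectives that are tied to one fixed set of states and actions, which are also considered in~\cite{YLC23}, we give a separate criterion.

Second, we derive consequences (Sections~\ref{sec:safety} and~\ref{sec:automata}).
An objective is learnable iff its upper semicontinuous envelope is learnable and coincides with it almost surely in every finite Markov chain.
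Lower semicontinuity, in contrast, can fail almost surely, and the number of samples needed at a fixed accuracy can grow arbitrarily fast with the size of the MDP.
Neither phenomenon occurs for the standard quantitative automata, whose learnability we decide in polynomial space.
Table~\ref{tbl:summary} collects the criteria.
Throughout, we count samples and place no bound on the computation of the learner; this is the information-theoretic setting of~\cite{YLC23}.

\begin{table}[t]\centering\small
\begin{tabular}{lll}
\toprule
Objectives & Learnable exactly when & Reference\\
\midrule
Arbitrary & the horizon is finite & Theorem~\ref{thm:main}\\
Tied to fixed states and actions & near-optimal policies can be chosen locally & Proposition~\ref{prop:specific}\\
Prefix independent & almost surely maximal in every chain & Corollary~\ref{cor:prefix}\\
Limit and limit-average automata & finitary (\PSpace-complete) & Theorems~\ref{thm:automata}, \ref{thm:pspace}\\
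\bottomrule
\end{tabular}
\caption{Criteria for PAC learnability.}\label{tbl:summary}
\end{table}

\Subject{Related Work}
The closest works are~\cite{YLC22,YLC23}, discussed above, and~\cite{ABBJ22}, where safety and reachability specifications are shown not to be PAC learnable.
The lower bound of~\cite{YLC22} inserts a rare transition into MDPs built for the given formula.
We use rare transitions too, but attach them to an arbitrary MDP, in a way that needs no finite description of the objective.
Relating sample size to a modulus of continuity through two-point tests is a classical method in statistics~\cite{DL91}.

Another line of work learns undiscounted objectives with bounds that depend on a further parameter of the MDP, such as its least positive transition probability~\cite{AKW19}, a recurrence time~\cite{PST24}, or an expected conditional distance~\cite{SBC24}.
Our horizon is a parameter of the objective, and it involves the MDP only through its size.
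The effective horizon of~\cite{LRD23} also measures the planning needed on top of random play, but it is attached to a single finite-horizon MDP and is used to explain the performance of particular algorithms.

Our learners call an exploration routine in the style of~\cite{KS02,BT02} that ignores the objective, as in reward-free exploration~\cite{JKSY20}.
For additive rewards, it is known that the number of episodes need only be polylogarithmic in their length~\cite{WDYK20,ZDJ21}.
We include a short proof of the version that we need, for distributions of whole episodes, without optimizing its other parameters.
From~\cite{BHMS25} we take the notion of quantitative safety closure and the results on automata that express constant functions.

\section{Objectives and Learners}\label{sec:prelim}

Fix a finite alphabet $\Sigma$ with $k$ letters.
Positions in a word are numbered from $0$, and $w_{<T}$ is the prefix of $w$ of length $T$.
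An \emph{objective} is a universally measurable function $\Phi\colon\Sigma^\omega\to[0,1]$.
Up to rescaling, this includes all bounded Borel functions.
We write $\TV$ for total variation distance and $\KL$ for relative entropy.

A \emph{skeleton} consists of a finite set $S$ of states, an initial state, a finite set $X$ of \emph{moves} partitioned into nonempty sets $X_s$ for $s\in S$, and a labeling $\lambda\colon X\to\Sigma$.
Thus a move is a state-action pair.
The \emph{size} of the skeleton is $|X|$.
An \emph{MDP} $M$ is a skeleton together with a distribution $P(x)$ on $S$ for every move $x$.
It is a \emph{chain} if every state has exactly one move.
For two MDPs on the same skeleton, let $d(M,M')=\max_{x}\TV(P(x),P'(x))$.

A \emph{policy} $\pi$ on a skeleton maps the sequence of past moves and the current state $s$ to a distribution on $X_s$.
In an MDP $M$, it generates a random sequence $x_0x_1\ldots$ of moves, with \emph{trace} $w=\lambda(x_0)\lambda(x_1)\ldots$
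We set
\[
J_M(\pi)=\E^\pi_M[\Phi(w)] \qquad\text{and}\qquad V(M)=\sup_\pi J_M(\pi),
\]
and call $\pi$ \emph{$\eps$-optimal} in $M$ if $J_M(\pi)\ge V(M)-\eps$.
We freely describe policies that make and remember private random choices.
By Kuhn's theorem~\cite{Kuh53}, each of them is equivalent to an ordinary policy, simultaneously in all MDPs on the skeleton.

A \emph{learner} knows $\Phi$, the skeleton, $\eps$, and $\delta$, but not $P$.
It performs a bounded number of operations and then outputs a policy, each decision being a function of the observations so far.
For every $P$, the output must be $\eps$-optimal with probability at least $1-\delta$.
A learner \emph{with resets} starts in the initial state, and an operation either plays a move of the current state and observes the next state, or returns to the initial state.
For a learner \emph{with a simulator}, an operation draws a sample from $P(x)$ for any chosen move $x$.

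Let $N(n,\eps,\delta)$ be the least positive number of operations that suffices with resets on all skeletons of size at most $n$, or $\infty$ if there is none.
Define $\Nsim(n,\eps,\delta)$ in the same way for a simulator, and note that $\Nsim\le N$.

\begin{defi}[Learnability]
An objective is \emph{learnable} if $N(n,\eps,\delta)$ is finite for all $n$ and all $\eps,\delta>0$.
It is \emph{polynomially learnable} if $N(n,\eps,\delta)$ is bounded by a polynomial in $n$, $1/\eps$, and $1/\delta$.
Learnability \emph{with a simulator} is defined likewise from $\Nsim$.
\end{defi}

In all statements below, $\eps$ and $\delta$ range over $(0,1/2]$.

\begin{rem}
This is the notion that~\cite{YLC23} calls PAC learnability of environment-generic objectives.
There, all states have the same actions, which can be arranged by duplicating moves and at most squares the size.
The alphabet there may also be infinite; since each labeling uses finitely many letters, such an objective is learnable iff all its restrictions to finite alphabets are.
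In~\cite{YLC22,ABBJ22}, the label of a move depends only on its state.
All our constructions preserve this property, so the results also hold when every definition is restricted to such MDPs.
\end{rem}

\section{Stability and Horizons}\label{sec:horizon}

We introduce two conditions on objectives and show that both are necessary for learning.

\subsection{Stability}

\begin{defi}[Stability]
An objective is \emph{stable} if for all $n$ and $\eps$ there is $\eta\in(0,1]$ such that $|V(M)-V(M')|\le\eps$ whenever $M$ and $M'$ share a skeleton of size at most $n$ and $d(M,M')\le\eta$.
It is \emph{polynomially stable} if $1/\eta$ can be bounded by a polynomial in $n$ and $1/\eps$.
\end{defi}

There are finitely many skeletons of each size up to renaming, and the MDPs on one skeleton form a compact space.
Hence stability says exactly that $V$ is continuous in $P$ on every skeleton.

A learner is not required to estimate values, but we can make it compare them.
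For MDPs $M$ and $M'$ on a common skeleton of size at most $n$, let $M\oplus M'$ be their disjoint union with a fresh initial state.
The fresh state has a copy of every move of the two old initial states, with the same label and successor distribution.
The size of $M\oplus M'$ is at most $4n$.
A policy $\rho$ on its skeleton enters the left summand with some probability $p$.
Conditioning on the summand entered gives policies $\rho_1$ and $\rho_2$ on the original skeleton, and
\begin{equation}\label{eq:sum}
J_{M\oplus M'}(\rho)=p\,J_M(\rho_1)+(1-p)\,J_{M'}(\rho_2).
\end{equation}
Here $p$, $\rho_1$, and $\rho_2$ depend only on $\rho$.
Also, $V(M\oplus M')=\max(V(M),V(M'))$.

\begin{lem}\label{lem:stable}
Let $M$ and $M'$ share a skeleton of size at most $n$.
If $d(M,M')<1/(2\Nsim(4n,\eps,1/4))$, then $|V(M)-V(M')|\le2\eps$.
\end{lem}
\begin{proof}
Suppose that $V(M)>V(M')+2\eps$.
By~\eqref{eq:sum}, an $\eps$-optimal policy in $M\oplus M'$ has $p>1/2$, and an $\eps$-optimal policy in $M'\oplus M$ has $p<1/2$.
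So the learner outputs a policy with $p>1/2$ with probability at least $3/4$ in the first MDP, and at most $1/4$ in the second.
However, the two MDPs share a skeleton and are at distance $d(M,M')$.
Coupling the samples one at a time, the two runs of the learner differ with probability at most $\Nsim(4n,\eps,1/4)\cdot d(M,M')<1/2$, a contradiction.
\end{proof}

\subsection{Horizons}

For a finite word $u$, let
\[
f(u)=\sup_{w\in\Sigma^\omega}\Phi(uw).
\]
Along every word $w$, the sequence $f(w_{<T})$ is nonincreasing and bounded below by $\Phi(w)$.
For $T\ge1$, let $\Pi_T$ be the set of policies that, after the first $T$ moves, always choose uniformly among the moves of the current state.
The two arrangements from the introduction have the values
\[
U_T(M)=\sup_\pi\E^\pi_M[f(w_{<T})]
\qquad\text{and}\qquad
L_T(M)=\sup_{\pi\in\Pi_T}J_M(\pi).
\]
The first supremum involves only $T$ moves, so it is attained by a policy in $\Pi_T$.
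We have $L_T\le L_{T+1}\le V\le U_{T+1}\le U_T$.

\begin{defi}[Horizon]
The \emph{horizon} $H(n,\eps)$ is the least $T\ge1$ such that $U_T(M)-L_T(M)\le\eps$ for all MDPs $M$ of size at most $n$, or $\infty$ if there is none.
An objective has a \emph{finite horizon} if $H(n,\eps)$ is always finite, and a \emph{polynomial horizon} if it is bounded by a polynomial in $n$ and $1/\eps$.
\end{defi}

\begin{exa}\label{ex:continuous}
Suppose that any two words with a common prefix of length $T$ have values within $\eps$.
Then $f(w_{<T})-\Phi(w)\le\eps$ for all $w$, so $H(n,\eps)\le T$ for all $n$.
As $\Sigma^\omega$ is compact, every continuous objective has a finite horizon, bounded independently of $n$.
\end{exa}

It will be convenient to let a Markov chain on the moves take over from a policy.
Let $Z$ be any stochastic matrix indexed by $X$, and let $\tau$ be a random positive integer, independent of the play.
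We write $J_M(\pi,\tau,Z)$ for the expected value of $\Phi$ when the first $\tau$ moves are generated by $\pi$ in $M$, and each later move is drawn from the row of $Z$ indexed by the previous move.
Random play in $M$ corresponds to the matrix
\[
Z_M(x,y)=P(x)(s)/|X_s| \qquad\text{for } y\in X_s.
\]
In particular,
\begin{equation}\label{eq:handover}
J_M(\pi,\tau,Z_M)\le L_T(M)\qquad\text{if }\tau\le T\text{ always}.
\end{equation}

\begin{rem}\label{rem:replay}
Let $M$ have size $n$ and let $\pi\in\Pi_T$.
Conditioned on the first $T$ moves, the trace is distributed as the trace of a chain of size $n+T$.
This chain replays the $T$ given labels along a path, and then follows $Z_M$ on a copy of $X$.
\end{rem}

We now realize $U_T$ and $L_T$, approximately, by two MDPs that are close to each other.
Given $M$ of size at most $n$, its \emph{extended skeleton} has the same initial state and three kinds of states.
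\begin{itemize}
\item An \emph{ordinary} state $s\in S$ has a move $(x,\sigma)$ with label $\lambda(x)$ for all $x\in X_s$ and $\sigma\in\Sigma$.
\item A \emph{free} state $\sigma\in\Sigma$ has a move $(\sigma,\sigma')$ with label $\sigma$ for every $\sigma'\in\Sigma$.
\item A \emph{passive} state $\bar x$, where $x\in X$, has one move, with label $\lambda(x)$.
\end{itemize}
Its size is at most $kn+k^2+n\le3k^2n$.
For $\eta\in[0,1]$ and a stochastic matrix $Z$ on $X$, we define MDPs $\Mup$ and $\Mdown$ on this skeleton.
In both, the move $(\sigma,\sigma')$ leads to $\sigma'$, the move of $\bar x$ leads to $\bar y$ with probability $Z(x,y)$, and the move $(x,\sigma)$ leads with probability $1-\eta$ to an ordinary state drawn from $P(x)$.
With the remaining probability $\eta$, the move $(x,\sigma)$ \emph{exits}.
In $\Mup$ it exits to the free state $\sigma$, and in $\Mdown$ to a passive state $\bar y$ with $y$ drawn from $Z(x,\cdot)$.
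Clearly, $d(\Mup,\Mdown)\le\eta$.

\begin{lem}\label{lem:exits}
Let $\eta\in(0,1]$ and $T\ge1$, and let $\tau$ be geometric with $\Pr[\tau>t]=(1-\eta)^t$.
\begin{enumerate}
\item For every $Z$, we have $V(\Mup)\ge U_T(M)-(1-\eta)^T$.
\item For every policy $\rho$ on the extended skeleton, there is a policy $\pi$ on the skeleton of $M$ such that, for every $Z$,
\[
J_{\Mdown}(\rho)\le J_M(\pi,\min(\tau,T),Z)+(1-\eta)^T.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Every move of an ordinary state exits with the same probability.
We may therefore generate a play by drawing $\tau$ independently, running the dynamics of $M$, and exiting on the $\tau$th move.

(1) Let $\pi$ attain $U_T(M)$ and let $\gamma>0$.
For each finite word $u$, fix $e(u)\in\Sigma^\omega$ with $\Phi(u\,e(u))\ge f(u)-\gamma$.
In ordinary states, let $\pi$ choose $x$, and play $(x,\sigma)$, where $\sigma$ is the first letter of $e(u)$ and $u$ is the trace up to and including $\lambda(x)$.
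If this move exits, spell $e(u)$ in the free states.
Writing $w$ for the trace that $\pi$ would have produced in $M$, the payoff is at least $f(w_{<\tau})-\gamma$.
This is at least $f(w_{<T})-\gamma$ unless $\tau>T$.
Take expectations and let $\gamma$ tend to $0$.

(2) Let $\pi$ imitate $\rho$ in the ordinary states, keeping the components $\sigma$ private.
There are no choices after an exit, so $J_{\Mdown}(\rho)=J_M(\pi,\tau,Z)$.
Replacing $\tau$ by $\min(\tau,T)$ changes this value by at most $\Pr[\tau>T]$.
\end{proof}

\begin{prop}\label{prop:horizon}
Let $\eta\in(0,1]$, and suppose that any two MDPs at distance at most $\eta$ on a skeleton of size at most $3k^2n$ have optimal values within $\eps$.
Then $H(n,3\eps)\le\lceil\eta^{-1}\ln(1/\eps)\rceil$.
\end{prop}
\begin{proof}
Let $T=\lceil\eta^{-1}\ln(1/\eps)\rceil$, so that $(1-\eta)^T\le\eps$.
Let $M$ have size at most $n$, and take $Z=Z_M$.
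By Lemma~\ref{lem:exits}, the assumption, and~\eqref{eq:handover},
\[
U_T(M)\le V(\Mup)+\eps\le V(\Mdown)+2\eps\le L_T(M)+3\eps. \qedhere
\]
\end{proof}

\section{Subroutine: Model Estimation}\label{sec:model}

Our learners begin by estimating the MDP well enough to predict its first $T$ moves under every policy.
For MDPs on a common skeleton, let $D_T(M,M')$ be the supremum, over all policies, of the total variation distance between the distributions of the first $T$ moves in $M$ and in $M'$.
Under any policy, a $[0,1]$-valued function of these moves has expectations in $M$ and $M'$ that are within $D_T(M,M')$.
A step-by-step coupling gives $D_T\le T\cdot d$.

We rely on the following concentration bound.

\begin{prop}[{\cite[Theorem~I.3]{Agr20}}]\label{prop:agrawal}
Let $\mu$ be a distribution on at most $n$ elements, and let $\hat\mu$ be the empirical distribution of $c$ independent samples from $\mu$.
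For $0\le t<c$, we have $\E[\exp(t\,\KL(\hat\mu\,\|\,\mu))]\le(1-t/c)^{-(n-1)}$.
\end{prop}

With $t=c/2$, Markov's inequality yields
\begin{equation}\label{eq:kl}
\Pr[\KL(\hat\mu\,\|\,\mu)>\ell/c]\le2^ne^{-\ell/2}\qquad\text{for all }\ell>0.
\end{equation}

\begin{lem}\label{lem:model}
There is an absolute constant $C$ such that, for all $n,T\ge1$, some procedure with resets uses at most
\[
B(n,T,\eps,\delta)=\frac{C\,n^2\,T}{\eps^3}\,\ln^2\frac{nT}{\eps\delta}
\]
operations in any MDP $M$ of size at most $n$, and returns an MDP $\Mh$ on the same skeleton such that $D_T(M,\Mh)\le\eps$ with probability at least $1-\delta$.
\end{lem}
\begin{proof}
It suffices to achieve $D_T(M,\Mh)\le3\eps$.
For an absolute constant $C_0$, set
\[
\Lambda=C_0\ln\frac{nT}{\eps\delta},\qquad
\ell=2n+4\Lambda,\qquad
\theta=\frac{\eps^2}{\ell},\qquad
K=\frac{4n\Lambda}{\theta},\qquad
m=\Big\lceil\frac{2K}{\eps}\Big\rceil.
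\]
Since $m=O(n^2\Lambda^2/\eps^3)$, we can fix $C_0$ so that $e^\Lambda\ge1+mT$ and $e^\Lambda\ge2n/\delta$.

\emph{The procedure.}
An episode consists of $T$ moves and a reset.
Between episodes, let $c(x)$ be the number of times that $x$ has been played.
The current model $\Mh$ uses the empirical distribution $\Ph(x)$ of the observed successors of $x$, and an arbitrary distribution if $c(x)=0$.
The \emph{cost} of $x$ is $1/\max(1,c(x))$, and a sequence of $T$ moves is \emph{expensive} if its total cost exceeds $\theta$.
If some policy produces an expensive sequence in $\Mh$ with probability greater than $2\eps$, then so does a deterministic one; we run it for one episode and update the counts.
Otherwise, we stop and return $\Mh$.
After $m$ episodes we give up and return the current model.
This takes at most $m(T+1)$ operations, as required.

\emph{Accuracy.}
Call the current model \emph{accurate} if $\KL(\Ph(x)\,\|\,P(x))\le\ell/c(x)$ whenever $c(x)\ge1$.
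We may assume that the successive successors of each move are drawn in advance.
By~\eqref{eq:kl} and a union bound over the moves and the at most $e^\Lambda$ possible counts, all models are accurate except with probability
\[
n\,e^{\Lambda}\,2^n\,e^{-n-2\Lambda}\le ne^{-\Lambda}\le\delta/2.
\]

Fix an accurate model and a policy.
Cut the sequence of the first $T$ moves immediately after the move that raises the total cost above $\theta$, if there is one, and let $x_0\ldots x_\zeta$ be the result.
The moves before $x_\zeta$ have total cost at most $\theta<1$, so all of them have positive counts.
By the chain rule, the relative entropy of the cut sequence in $\Mh$ with respect to $M$ is
\[
\E_{\Mh}\Big[\sum_{t<\zeta}\KL(\Ph(x_t)\,\|\,P(x_t))\Big]\le\ell\theta=\eps^2.
\]
By Pinsker's inequality, its two distributions are within total variation $\eps$.
The cut sequence tells whether the full sequence is expensive, and equals the full sequence if it is not.
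Hence, for every set $G$ of sequences of $T$ moves,
\begin{align}
\Pr\nolimits_M[\text{expensive}]&\ge\Pr\nolimits_{\Mh}[\text{expensive}]-\eps,\label{eq:explore}\\
\Pr\nolimits_{\Mh}[G]&\le\Pr\nolimits_M[G]+\eps+\Pr\nolimits_{\Mh}[\text{expensive}].\label{eq:exploit}
\end{align}
By~\eqref{eq:exploit}, if the procedure stops with an accurate model before giving up, then $D_T(M,\Mh)\le3\eps$.

\emph{Termination.}
The quantity $\sum_x\ln(1+c(x))$ starts at $0$, never decreases, and is at most $n\Lambda$.
An expensive episode that plays each move $x$ exactly $v(x)$ times increases it by
\[
\sum_x\ln\Big(1+\frac{v(x)}{1+c(x)}\Big)
\ge\ln\Big(1+\sum_x\frac{v(x)}{1+c(x)}\Big)
\ge\ln\Big(1+\frac\theta2\Big)\ge\frac\theta4.
\]
So at most $K$ episodes are expensive.
By~\eqref{eq:explore}, an episode that starts with an accurate model is expensive with probability at least $\eps$, given the past.
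The probability of running $m$ episodes, all with accurate models, is therefore at most the probability that a binomial variable with parameters $m$ and $\eps$ is at most $K$.
As $m\eps\ge2K$, the Chernoff bound makes this at most $e^{-K/4}\le e^{-\Lambda}\le\delta/2$.
\end{proof}

\section{Learnability of Objectives}\label{sec:main}

\subsection{Characterization}

A policy that does well in the estimated model need not do well in the true MDP, because the two are close only for a limited time.
The next lemma overcomes this by applying the horizon a second time, to the chains of Remark~\ref{rem:replay}.

\begin{lem}\label{lem:learner}
Suppose that $T=H(n,\eps)$ and $T'=H(n+T,\eps)$ are finite.
Then $N(n,4\eps,\delta)\le B(n,T',\eps,\delta)$.
\end{lem}
\begin{proof}
Note that $T\le T'$.
Using Lemma~\ref{lem:model}, the learner obtains a model $\Mh$ with $D_{T'}(M,\Mh)\le\eps$, with probability at least $1-\delta$.
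It outputs a policy $\pi\in\Pi_T$ that maximizes $\E^\pi_{\Mh}[f(w_{<T'})]$.

In a chain there is only one policy, so the gap $U_{T'}-L_{T'}$ equals $\E[f(w_{<T'})-\Phi(w)]$.
By the choice of $T'$, this is at most $\eps$ in every chain of size at most $n+T$.
Conditioning on the first $T$ moves and using Remark~\ref{rem:replay}, we obtain the first of the following inequalities:
\begin{align*}
J_M(\pi)&\ge\E^\pi_M[f(w_{<T'})]-\eps\\
&\ge\E^\pi_{\Mh}[f(w_{<T'})]-2\eps &&\text{since }D_{T'}(M,\Mh)\le\eps\\
&\ge L_T(\Mh)-2\eps &&\text{by the choice of $\pi$ and }f(w_{<T'})\ge\Phi(w)\\
&\ge U_T(\Mh)-3\eps &&\text{by the choice of }T\\
&\ge U_T(M)-4\eps &&\text{since }D_T(M,\Mh)\le\eps.
\end{align*}
As $U_T(M)\ge V(M)$, the policy $\pi$ is $4\eps$-optimal.
\end{proof}

This learner consults the objective only through $f$ and the bounds $T$ and $T'$.
We can now close the cycle of implications.

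\begin{thm}\label{thm:main}
For every objective, the following are equivalent.
\begin{enumerate}
\item It is learnable.
\item It is learnable with a simulator.
\item It is stable.
\item It has a finite horizon.
\end{enumerate}
The polynomial versions of the four conditions are also equivalent.
\end{thm}
\begin{proof}
Condition (1) implies (2) because $\Nsim\le N$.
By Lemma~\ref{lem:stable}, (2) implies (3), with $\eta=1/(4\Nsim(4n,\eps/2,1/4))$ for size $n$ and accuracy $\eps$.
By Proposition~\ref{prop:horizon}, (3) implies (4), and by Lemma~\ref{lem:learner}, (4) implies (1).
In each step, a polynomial bound in the premise gives a polynomial bound in the conclusion; for the last step, this is because polynomials are closed under composition.
\end{proof}

\subsection{Sample Complexity}

The bound of Lemma~\ref{lem:learner} composes the horizon with itself.
To obtain upper and lower bounds that nearly match, we replace random play by the worst Markov chain on the moves.
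Let
\[
W_T(M)=\sup_{\pi,\ \tau\le T}\ \inf_Z\ J_M(\pi,\tau,Z),
\]
where $\tau$ ranges over random variables in $\{1,\ldots,T\}$ that are independent of the play, and $Z$ over all stochastic matrices on $X$.

\begin{defi}[Robust horizon]
The \emph{robust horizon} $R(n,\eps)$ is the least $T\ge1$ such that $U_T(M)-W_T(M)\le\eps$ for all MDPs $M$ of size at most $n$, or $\infty$ if there is none.
\end{defi}

By~\eqref{eq:handover}, we have $H\le R$.
The bound of Example~\ref{ex:continuous} holds for $R$ as well.

\begin{thm}\label{thm:samples}
For every objective,
\[
R(n,8\eps)\le\big\lceil2\ln(1/\eps)\cdot N(12k^2n,\eps,\eps)\big\rceil
\qquad\text{and}\qquad
N(n,4\eps,\delta)\le B\big(n,R(n,\eps),\eps,\delta\big).
\]
\end{thm}
\begin{proof}
For the first inequality, assume that $N_0=N(12k^2n,\eps,\eps)$ is finite.
Let $\eta=1/(2N_0)$ and $T=\lceil2N_0\ln(1/\eps)\rceil$, so that $(1-\eta)^T\le\eps$.
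Fix $M$ of size at most $n$, and for every $Z$ consider
\[
F_1(Z)=\Mdown\oplus\Mup\qquad\text{and}\qquad F_2(Z)=\Mup\oplus\Mdown.
\]
All these MDPs have the same skeleton, of size at most $12k^2n$.
Fix a learner with resets for this skeleton that uses at most $N_0$ operations.

Suppose for a moment that the exit probability is $0$ instead of $\eta$.
Then $F_1(Z)=F_2(Z)$ and the passive states are unreachable, so the output of the learner has a distribution $\nu$ that does not depend on $Z$.
To run the learner in the actual $F_i(Z)$, toss $N_0$ independent coins with bias $\eta$ in advance, the $j$th of which decides whether the $j$th operation exits, if it can.
With probability $(1-\eta)^{N_0}\ge1/2$ no coin calls for an exit, and conditioned on this the output has distribution $\nu$.
Since the learner fails with probability at most $\eps$, a policy drawn from $\nu$ is $\eps$-optimal in $F_i(Z)$ with probability at least $1-2\eps$.
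Let $\rho$ be the policy that privately draws a policy from $\nu$ and follows it.
Then $\rho$ is $3\eps$-optimal in $F_i(Z)$ for both $i$ and all $Z$.

Decompose $\rho$ into $p$, $\rho_1$, and $\rho_2$ as in~\eqref{eq:sum}.
Assume that $p\ge1/2$; otherwise, argue with $F_2$ and $\rho_2$.
Neither $\rho_1$ nor $\rho_2$ achieves more than $V(F_1(Z))$ in its summand.
Thus $p\cdot\big(V(F_1(Z))-J_{\Mdown}(\rho_1)\big)\le3\eps$, and by Lemma~\ref{lem:exits}(1),
\[
J_{\Mdown}(\rho_1)\ge V(\Mup)-6\eps\ge U_T(M)-7\eps\qquad\text{for all }Z.
\]
Lemma~\ref{lem:exits}(2) now gives a single policy $\pi$ with $J_M(\pi,\min(\tau,T),Z)\ge U_T(M)-8\eps$ for all $Z$.
Hence $W_T(M)\ge U_T(M)-8\eps$.

For the second inequality, assume that $T=R(n,\eps)$ is finite.
The learner obtains $\Mh$ with $D_T(M,\Mh)\le\eps$ from Lemma~\ref{lem:model}, and picks $\pi$ and $\tau\le T$ such that $J_{\Mh}(\pi,\tau,Z)\ge W_T(\Mh)-\eps$ for all $Z$.
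It outputs the policy that follows $\pi$ for $\tau$ moves and then plays uniformly at random.
The value of this policy in $M$ is $J_M(\pi,\tau,Z_M)$.
For fixed $\tau$ and $Z$, the numbers $J_M(\pi,\tau,Z)$ and $J_{\Mh}(\pi,\tau,Z)$ are expectations of the same $[0,1]$-valued function of the first $T$ moves generated by $\pi$.
Therefore
\[
J_M(\pi,\tau,Z_M)\ge J_{\Mh}(\pi,\tau,Z_M)-\eps\ge W_T(\Mh)-2\eps\ge U_T(\Mh)-3\eps\ge V(M)-4\eps. \qedhere
\]
\end{proof}

So, after rescaling $n$ and $\eps$ by constants, the sample complexity at $\delta=\eps$ and the robust horizon differ by at most a factor $n^2/\eps^3$ and logarithmic terms.

\subsection{Environment-Specific Objectives}

In~\cite{YLC23}, an objective may also be tied to one skeleton, with $\Sigma=X$ and the identity labeling.
Learning is then required only on that skeleton.
A finite horizon is no longer necessary: on the skeleton of a chain there is only one policy, so every objective is learnable.
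In this setting, a compactness argument gives the answer.
A move is \emph{reachable} in $M$ if some policy plays it with positive probability.
Say that $M'$ is \emph{$\eta$-near} $M$ if $\TV(P(x),P'(x))\le\eta$ for every move $x$ that is reachable in $M$.

\begin{prop}\label{prop:specific}
An objective is learnable with resets on a given skeleton iff, for every MDP $M$ on that skeleton and every $\eps$, there are $\eta>0$ and a policy that is $\eps$-optimal in all MDPs that are $\eta$-near~$M$.
\end{prop}
\begin{proof}
Take a learner with $\delta=\eps$ that uses at most $N_0$ operations, and let $M'$ be $(\eps/N_0)$-near $M$.
As long as the runs of the learner in $M$ and $M'$ agree, they play only moves that are reachable in $M$.
So they can be coupled to agree with probability at least $1-\eps$.
The output in $M$ is therefore $\eps$-optimal in $M'$ with probability at least $1-2\eps$.
The mixture of these outputs does not depend on $M'$ and is $3\eps$-optimal in it.

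Conversely, let $n$ be the size of the skeleton and let $D=D_{n+1}$.
As $D\le(n+1)d$, the MDPs on the skeleton form a compact space under the pseudometric $D$.
Given $M$, there is $q>0$ such that random play makes each reachable move $x$ at some time $t<n$ with probability at least $q$.
If $D(M,M')\le r<q$, then comparing the distributions of $x_{t+1}$ conditioned on $x_t=x$ gives $\TV(P(x),P'(x))\le2r/q$.
By the assumption, every $M$ is thus the center of an open $D$-ball on which one policy is $\eps$-optimal.
By the Lebesgue number lemma, there is $r\in(0,1/2]$ such that every closed $D$-ball of radius $r$ has such a policy.
The learner finds $\Mh$ with $D(M,\Mh)\le r$ by Lemma~\ref{lem:model}, and outputs the policy of the ball around $\Mh$.
\end{proof}

\section{Learnability, Safety, and Continuity}\label{sec:safety}

We return to objectives that must be learned on all skeletons, and ask how much of continuity is really needed.
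The \emph{safety closure} of $\Phi$ is its upper semicontinuous envelope $\Phi^+(w)=\inf_Tf(w_{<T})$, and $\Phi$ is \emph{safe} if $\Phi=\Phi^+$~\cite{BHMS25}.
Up to null sets, safety is necessary.

\begin{thm}\label{thm:safety}
An objective $\Phi$ is learnable iff $\Phi^+$ is learnable and $\Phi(w)=\Phi^+(w)$ almost surely in every chain.
\end{thm}
\begin{proof}
In a chain, $L_T=\E[\Phi(w)]$, and $U_T$ decreases to $\E[\Phi^+(w)]$.
If $\Phi$ is learnable, the two expectations are equal by Theorem~\ref{thm:main}.
As $\Phi\le\Phi^+$, the two functions then agree almost surely.

It remains to show that if they agree almost surely in every chain, then they have the same horizon.
Since $\Phi(uw)\le\Phi^+(uw)\le f(u)$, they define the same function $f$, and hence the same $U_T$.
By Remark~\ref{rem:replay}, they also define the same $L_T$.
\end{proof}

An objective is \emph{prefix independent} if $\Phi(uw)=\Phi(w)$ for all $u$ and $w$.
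Its safety closure is then the constant $\sup\Phi$, which yields the following.

\begin{cor}\label{cor:prefix}
A prefix-independent objective $\Phi$ is learnable iff $\Phi(w)=\sup\Phi$ almost surely in every chain.
\end{cor}

Lower semicontinuity, on the other hand, can fail almost surely.
Let $\Sigma=\{a,b\}$ and $z_m=ab\,a^2b\cdots a^mb$, so that $|z_m|=m(m+3)/2$.

\begin{lem}\label{lem:pattern}
Consider a Markov chain on at most $n$ labeled elements.
From any element, the probability that the labels of the following elements spell $z_m$ is at most $(n/m)^m$.
\end{lem}
\begin{proof}
Let $p_j(y)$ be the probability that the labels following $y$ begin with $a^jb$, and let $p_j=\max_yp_j(y)$.
For fixed $y$ these events are disjoint, so $\sum_jp_j\le\sum_y\sum_jp_j(y)\le n$.
By the Markov property and the inequality of arithmetic and geometric means, the probability in question is at most $p_1\cdots p_m\le(n/m)^m$.
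\end{proof}

Let $t=(t_m)_{m\ge2}$ be a sequence of positive integers with $t_{m+1}\ge t_m+|z_m|$.
A finite or infinite word \emph{hits} $m$ if it contains an occurrence of $z_m$ that starts at position $t_m$.
Let $h(w)$ be the number of $m\ge2$ that $w$ hits, and define $\Phi_t(w)=2^{-h(w)}$, where $2^{-\infty}=0$.

\begin{thm}\label{thm:example}
Every objective $\Phi_t$ is safe and learnable.
Moreover:
\begin{enumerate}
\item For $t_m=m^3$, it is polynomially learnable.
\item Every objective that agrees with $\Phi_t$ on ultimately periodic words is discontinuous at almost every trace of every chain.
\item For every $g\colon\mathbb N\to\mathbb N$, there is $t$ such that $\Phi_t$ satisfies $H(n,1/3)>g(n)$ for all $n\ge5$.
\end{enumerate}
\end{thm}
\begin{proof}
Appending $a^\omega$ to a finite word creates no new hit, so $f(u)=2^{-h(u)}$ and $\Phi_t$ is safe.
Let $M$ have size at most $n$, let $m\ge2n$ and $T=t_m$, and let $\pi\in\Pi_T$.
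From $x_{T-1}$ on, the moves follow $Z_M$.
By Lemma~\ref{lem:pattern}, the trace hits some $j\ge m$ with probability at most $\sum_{j\ge m}2^{-j}=2^{1-m}$.
Otherwise, $\Phi_t(w)=f(w_{<T})$.
Hence $H(n,\eps)\le t_m$ as soon as $m\ge2n$ and $2^{1-m}\le\eps$.
By Theorem~\ref{thm:main}, this proves learnability and (1).

For (2), the same estimate shows that almost every trace $w$ of a chain has finitely many hits, so that $\Phi_t(w)>0$.
For every prefix $u$ of such a trace, we have $\Phi_t(ua^\omega)\ge\Phi_t(w)$, while other ultimately periodic extensions of $u$ have values arbitrarily close to $0$.

For (3), choose each $t_m$ in turn, so that $t_m\ge g(n)$ for all $n<|z_{m+1}|$, and so that $t_m$ is not congruent to any of $t_2,\ldots,t_{m-1}$ modulo $|z_m|$.
This is possible because $|z_m|>m$.
Let $w$ be the suffix of $z_m^\omega$ in which a copy of $z_m$ starts at position $t_m$.
It is the only trace of a chain of size $|z_m|$.
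Every $z_j$ with $j\ge2$ begins with $abaab$, and $baab$ occurs only once per period of $w$.
So $z_j$ can start only at positions congruent to $t_m$, and $w$ hits no $j<m$.
Thus $f(w_{<t_m})=1$ and $\Phi_t(w)\le1/2$.
For $|z_m|\le n<|z_{m+1}|$, we conclude that $H(n,1/3)>t_m\ge g(n)$.
\end{proof}

By item (3), the inequality $H\le R$, and Theorem~\ref{thm:samples}, the sample complexity of a learnable objective at a fixed accuracy can exceed any prescribed function of $n$.
For a continuous objective, it is always $O(n^2\ln^2n)$.

We end this section by splitting learnability into a condition that involves no control and a condition that involves one MDP at a time.
A policy has \emph{finite memory} if its choices depend only on the current state and on the state of a deterministic finite automaton that reads the past moves.

\begin{prop}\label{prop:split}
An objective is learnable iff both of the following hold.
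\begin{enumerate}
\item For every $n$, the expectation $\E[f(w_{<T})-\Phi(w)]$ tends to $0$ as $T\to\infty$, uniformly over the chains of size at most $n$.
\item In every MDP $M$, the supremum of $J_M(\pi)$ over finite-memory policies equals $\inf_TU_T(M)$.
\end{enumerate}
\end{prop}
\begin{proof}
A finite horizon implies (1), and also (2), because the policies in $\Pi_T$ have finite memory.
Conversely, fix a skeleton.
Under a finite-memory policy $\pi$, the distribution of the trace is a mixture of trace distributions of chains whose size does not depend on $P$.
By (1), $J_M(\pi)$ is a uniform limit of the functions $\E^\pi_M[f(w_{<T})]$, which are polynomials in $P$, and so it is continuous in $P$.
Each $U_T$ is continuous too, since $D_T\le T\cdot d$.
By (2), the function $V$ is both a supremum and an infimum of continuous functions.
It is therefore continuous, and Theorem~\ref{thm:main} applies.
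\end{proof}

\begin{exa}
Let $\Phi$ be the indicator function of the single word $ab\,a^2b\,a^3b\cdots$.
It is safe, and it satisfies (1) by Lemma~\ref{lem:pattern}, applied to the given chain with one extra starting element.
However, in an MDP that emits $a$ and then lets the agent choose each further letter, $U_T=1$ and $L_T=0$ for all $T$.
So $\Phi$ is not learnable, although no chain reveals this.
\end{exa}

\section{Learnability of Quantitative Automata}\label{sec:automata}

A \emph{quantitative automaton} $\A$~\cite{CDH10} has a finite set $Q$ of states, an initial state, and finitely many transitions, each carrying a letter and a rational weight in $[0,1]$.
Every state has at least one outgoing transition for every letter.
The value of an infinite run is obtained from its weights by a \emph{value function}.
We consider $\LimInf$ and $\LimSup$, the lower and upper limits of the weights, and $\LimInfAvg$ and $\LimSupAvg$, the lower and upper limits of their running averages.
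The value $\A(w)$ is the supremum of the values of the runs on $w$.
Each set $\{w\mid\A(w)>c\}$ is a projection of a Borel set, so $\A$ is universally measurable and hence an objective.
B\"uchi automata are $\LimSup$-automata with weights $0$ and $1$, so all $\omega$-regular objectives are included.

For a nonempty $Y\subseteq Q$, let $\A_Y(w)$ be the supremum of the values of the runs on $w$ that start in $Y$, and let $\top_Y=\sup_w\A_Y(w)$.
Let $Y(u)$ be the set of states that $\A$ can reach on a finite word $u$.
The four value functions ignore finite prefixes, so
\[
\A(uw)=\A_{Y(u)}(w)\qquad\text{and}\qquad f(u)=\top_{Y(u)}.
\]
We use the following known results.

\begin{prop}[{\cite{CDH10} and \cite[Sections~6 and~7]{BHMS25}}]\label{prop:constant}
For each of the four value functions, the number $\sup_w\A(w)$ is rational and computable in polynomial time, and deciding whether $\A$ is a constant function is \PSpace-complete.
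Hardness holds already for three letters and weights in $\{0,1\}$.
\end{prop}

We also need an ultimately periodic witness for nonconstancy.
For the averages, such a witness is constructed in~\cite[Section~7]{BHMS25}, by shifting the weights with a potential and passing to a distance automaton.
We give a direct version of that argument.

\begin{lem}\label{lem:lasso}
If $\A_Y$ is not constant, then $\A_Y(w')<\top_Y$ for some ultimately periodic word $w'$.
\end{lem}
\begin{proof}
For $\LimInf$ and $\LimSup$, the words of value below $\top_Y$ form a nonempty $\omega$-regular language, which contains an ultimately periodic word.

For the averages, discard the states that are unreachable from $Y$ and subtract $\top_Y$ from all weights.
Then no cycle has positive weight, so there is a maximal weight $\psi(q)$ of a finite path from $Y$ to $q$.
A transition from $q$ to $q'$ of weight $c$ has \emph{slack} $\psi(q')-\psi(q)-c\ge0$, and we call it \emph{tight} if its slack is $0$.
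Along every finite path, the total weight and the total slack add up to a bounded quantity.

Let $w$ be a word whose value is now negative.
No run on $w$ from $Y$ is eventually tight, since it would have value $0$.
Let $Y_i$ be the set of states reached from $Y$ on $w_{<i}$, and fix $i$ such that $Y_j=Y_i$ for infinitely many $j$.
By K\"onig's lemma, we can choose such a $j>i$ so that no path of tight transitions from $Y_i$ reads the word $v$ defined by $w_{<j}=w_{<i}v$.
Every run from $Y$ on $w'=w_{<i}v^\omega$ starts each copy of $v$ in $Y_i$, and thus takes a transition of positive slack in it.
Its value is at most $-\beta/|v|$, where $\beta$ is the least positive slack.
\end{proof}

An objective is \emph{finitary} if, for some $T$, its value on $w$ depends only on $w_{<T}$.
A set $Y\subseteq Q$ is \emph{recurrent} if $Y=Y(u)=Y(uv)$ for some word $u$ and some nonempty word $v$.
The next theorem extends the characterization for LTL in~\cite{YLC22} to objectives whose threshold languages need not be $\omega$-regular.

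\begin{thm}\label{thm:automata}
For a $\LimInf$-, $\LimSup$-, $\LimInfAvg$-, or $\LimSupAvg$-automaton $\A$, the following are equivalent.
\begin{enumerate}
\item $\A$ is learnable.
\item $\A_Y$ is constant for every recurrent set $Y$.
\item $\A$ is finitary.
\item $\A$ is polynomially learnable.
\end{enumerate}
\end{thm}
\begin{proof}
To see that (1) implies (2), let $Y=Y(u)=Y(uv)$ with $v$ nonempty, and suppose that $\A_Y$ is not constant.
Take $w'$ from Lemma~\ref{lem:lasso}.
For $\eta\in(0,1)$, consider the chain that emits $u$ and then copies of $v$, and after each copy switches with probability $\eta$ to emitting $w'$.
Its size $n$ does not depend on $\eta$.
Almost surely, its trace has the form $uv^jw'$, so $L_T=\A_Y(w')$.
With probability at least $(1-\eta)^T$, the first $T$ letters form a prefix of $uv^\omega$.
On such a prefix $f$ is at least $\top_Y$, because $f(uv^j)=\top_Y$ for all $j$.
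Hence $U_T\ge(1-\eta)^T\top_Y$.
Letting $\eta$ tend to $0$ for each $T$, we get $H(n,\eps)=\infty$ whenever $\eps<\top_Y-\A_Y(w')$.
By Theorem~\ref{thm:main}, $\A$ is not learnable.

Every word of length $2^{|Q|}$ has a prefix $u$ for which $Y(u)$ is recurrent.
Under (2), this prefix determines the value, so (3) holds.
By Example~\ref{ex:continuous}, a finitary objective has a bounded horizon, so (3) implies (4) by Theorem~\ref{thm:main}.
Finally, (4) implies (1).
\end{proof}

\begin{thm}\label{thm:pspace}
For each of the four value functions, deciding whether a given automaton is learnable is \PSpace-complete.
\end{thm}
\begin{proof}
For hardness, we reduce from the problem of whether an automaton $\A$ with at least two letters is constant.
Compute $c=\sup_w\A(w)$ by Proposition~\ref{prop:constant}, and fix a letter $a$.
Obtain $\A'$ by adding a new initial state $q$ that loops on $a$ and moves to the initial state of $\A$ on every other letter, always with weight $c$.
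If $\A$ is constant, then so is $\A'$, which is therefore learnable.
Otherwise, $\{q\}$ is recurrent and $\A'_{\{q\}}$ is not constant, so $\A'$ is not learnable by Theorem~\ref{thm:automata}.

For membership, we look for a violation of condition (2) of Theorem~\ref{thm:automata}.
Guess $Y\subseteq Q$, and verify that it is recurrent by guessing $u$ and $v$ letter by letter, storing only sets of states.
The function $\A_Y$ is expressed by an automaton with one additional state, so by Proposition~\ref{prop:constant} we can check in polynomial space that it is not constant.
The claim follows from Savitch's theorem.
\end{proof}

\section{Conclusions}

We answered the question of which reinforcement-learning objectives are PAC learnable when only samples are counted.
They are the objectives with a finite horizon, and equivalently those whose optimal value is continuous in the transition probabilities.
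The same description holds for polynomial learnability, and the robust horizon measures the number of samples.
The horizon may depend on the size of the environment, which leaves room for learnable objectives that are discontinuous almost everywhere.
Limit and limit-average automata cannot express such objectives, and their learnability is decidable.

Two matters remain open.
Our upper and lower bounds on the sample complexity differ by a factor of about $n^2/\eps^3$, and we do not know the exact dependence on the size and the accuracy for a general objective.
Also, we have not characterized the objectives that admit a computable learner, which is the second setting of~\cite{YLC23}, or a learner that runs in polynomial time.

\end{document}
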